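\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ri{\mathrm i}
\def\re{\mathrm e}
\def\VZ{\mathbf Z}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Finite-Gap Curves of Bounded Order\\ Realize Every Knot Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in two integrable hierarchies of curve flows, the number of phases needed to tie a knot is bounded independently of the knot. For the mKdV-type flows of Legendrian curves in the pseudohermitian 3-sphere, every knot type, and indeed every transverse knot type, is obtained from a loop that moves rigidly under a linear combination of the flows $\VZ_0,\dots,\VZ_{365}$. For the vortex filament flow in Euclidean space, every knot type is realized by a closed finite-gap curve of genus at most five. By comparison, genus one is known to give only torus knots.
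\end{abstract}

\section{Introduction}

Much of the interest in integrable flows for closed curves comes from the knots formed by their special solutions, and from the hope that the topology of these knots is reflected in their spectral data. The best-studied case is the vortex filament flow $\eta_t=\eta_s\times\eta_{ss}$ in $\R^3$, which Hasimoto \cite{Ha} related to the focusing nonlinear Schr\"odinger equation. Its finite-gap solutions are graded by the genus of a hyperelliptic curve, which counts their phases. Closed curves of genus zero are circles. Those of genus one are elastic rod centerlines, which move without change of shape \cite{CI05,Ki}. Ivey and Singer \cite{IS}, extending work of Langer and Singer \cite{LS}, proved that the embedded ones are torus knots. Calini and Ivey \cite{CI07} then constructed iterated cables, each cabling operation raising the genus by one.

Grinevich \cite{Gr} proved that closed finite-gap curves are dense among closed curves in $\R^3$, and Klein and Kilian \cite{KK1,KK2} extended this to the other space forms of dimension two and three. Thus every knot has a least genus in which it occurs. The cabling construction suggests that this number should grow with the complexity of the knot, and approximation arguments give no bound for it.

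The same question arises for Legendrian curves in the pseudohermitian 3-sphere. Calini, Ivey and Musso \cite{CIM} constructed ${\rm U}(2)$-invariant flows $\gamma_t=\VZ_j[\gamma]$, with $\VZ_0=\gamma_s$, under which the curvature evolves by the members $k_t=\mathsf M_{j+1}$ of the mKdV hierarchy. They studied the loops that move rigidly under $\VZ_1$, and their examples are torus knots and unknots. (See \cite{Ko} for the noncompact model geometries.) We will say that a Legendrian loop has \emph{order at most $g$} if it moves by rigid motions under
\[
\VZ_g+c_{g-1}\VZ_{g-1}+\dots+c_0\VZ_0
\]
for some real constants $c_j$. Equivalently, its curvature solves the ordinary differential equation $\mathsf M_{g+1}+c_{g-1}\mathsf M_g+\dots+c_0\mathsf M_1=0$.

In this article we show that, in both hierarchies, all knots have already appeared at a fixed level.

\begin{Theorem}\label{thmL}
Every knot type in $S^3$ is represented by an embedded Legendrian loop of order at most $365$. More precisely, every transverse knot type is represented by the positive transverse push-off of such a loop.
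\end{Theorem}

\begin{Theorem}\label{thmE}
Every knot type in $\R^3$ is represented by an embedded closed finite-gap curve of genus at most five.
\end{Theorem}

Singular spectral curves are counted with their arithmetic genus, so no complexity is hidden in solitons. To our knowledge, no bound independent of the knot was previously known in either setting.

Both proofs begin with a finite-gap curve that has few phases and many double points, exact or approximate. One further phase, of very high frequency, resolves all the double points at once, and Kronecker's theorem lets us choose the frequency so as to obtain prescribed resolutions. This use of Kronecker's theorem comes from the theory of Chebyshev, billiard and Fourier knots, notably the work of Koseleff and Pecker \cite{KP}, Pecker \cite{Pe}, and Soret and Ville \cite{SV}. The diagrams we resolve are based on those of Lamm \cite{La} and Manturov \cite{Ma}. The main difficulty here is to place the double points at sufficiently independent values of arclength while keeping the curve closed and the number of phases bounded. For Legendrian curves there is a further difficulty: each double point is a condition of codimension one, and we need arbitrarily many of them.

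The paper is organized as follows:
\begin{itemize}\itemsep=0pt
\item[--] In Section~\ref{sec2}, we describe both kinds of curves by one linear system, and prove a lemma on braids.
\item[--] In Section~\ref{sec3}, we construct coordinates near a constant potential in which the finite-gap conditions are linear, and compute the effect of adding a fast phase.
\item[--] In Section~\ref{sec4}, we construct stationary Legendrian loops whose fronts have many near-tangencies, and prove Theorem~\ref{thmL}.
\item[--] In Section~\ref{sec5}, we study the double points of planar stationary curves of the mKdV hierarchy, and prove Theorem~\ref{thmE}.
\item[--] In Section~\ref{sec6}, we describe some questions that remain open.
\end{itemize}

\section{Finite-gap curves in $\R^3$ and $S^3$}\label{sec2}

\subsection{Extended frames and closure conditions}

We identify $\mathfrak{su}(2)$ with $\R^3$ using the orthonormal basis
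\[
e_1=\begin{pmatrix}\ri&0\\0&-\ri\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e_3=e_1e_2,
\]
and indicate components in this basis by subscripts. A \emph{potential} is a function $\kappa=\kappa_1+\ri\kappa_2$ in $L^2(\R/2\pi\Z)$. Its \emph{extended frame} $F(x,\lambda)$ is defined by
\[
F_x=FU,\qquad U=\tfrac12(\lambda e_1+\kappa_1e_2+\kappa_2e_3),\qquad F(0,\lambda)=I.
\]
Let $M(\lambda)=F(2\pi,\lambda)$ be the monodromy and $\xi(\lambda)$ its traceless part. For real $\lambda$ we have $M\in{\rm SU}(2)$, so that $M=\pm I$ exactly when $\xi=0$. If $\kappa$ is real, then
\begin{equation}\label{sym}
U(x,-\lambda)=e_2U(x,\lambda)e_2^{-1},
\end{equation}
and $F$ and $\xi$ have the same symmetry.

We will use the following standard facts (see \cite[Chapter~I]{GK} and \cite[Section~3]{KK1}). They remain valid when $\kappa_1$ and $\kappa_2$ are complex-valued.
\begin{itemize}\itemsep=0pt
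\item[(F1)] The frame $F(\cdot,\lambda)\in C^0[0,2\pi]$ is analytic in $(\lambda,\kappa_1,\kappa_2)$. On bounded sets of potentials, $|M(\lambda;\kappa)-M(\lambda;\tilde\kappa)|\le {\rm const}\,\|\kappa-\tilde\kappa\|\,\re^{\pi|\Im\lambda|}$.
\item[(F2)] $\xi(\lambda)=\sin(\pi\lambda)e_1+o(\re^{\pi|\Im\lambda|})$ as $|\lambda|\to\infty$.
\item[(F3)] If $|\lambda_\nu-\nu|\le1$ for $\nu\in\Z$, the sequences $\xi_2(\lambda_\nu)$ and $\xi_3(\lambda_\nu)$ are bounded in $\ell^2$, uniformly in the $\lambda_\nu$ and on bounded sets of potentials.
\item[(F4)] $F(x,\mu)=\exp(\frac12\mu xe_1)+O(1/\mu)$ as $\mu\to+\infty$, uniformly for $x\in[0,2\pi]$ and on $C^1$-bounded sets of potentials.
\end{itemize}

For real $\lambda_0$, the Sym formula
\begin{equation}\label{eta}
\eta=2F_\lambda F^{-1}\big|_{\lambda=\lambda_0}
\end{equation}
gives a curve in $\R^3$ with unit tangent $Fe_1F^{-1}$. It is closed if $\xi$ has a double zero at $\lambda_0$, since then $M=\pm I+O((\lambda-\lambda_0)^2)$. If $\kappa$ is real and $\lambda_0=0$, it lies in the plane $e_2^\perp$ and has curvature $\kappa$. There is a similar formula for Legendrian curves.

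\begin{Lemma}\label{leg}
Let $\kappa$ be real, let $\lambda_*>0$, and let $v=(1,\ri)^{\mathsf T}/\sqrt2$. Then
\begin{equation}\label{gam}
\gamma(x)=F(x,\lambda_*)F(x,0)^{-1}v
\end{equation}
is a Legendrian curve in $S^3\subset\C^2$ with speed $\lambda_*/2$ and curvature $k=2\kappa/\lambda_*$. It is closed if the mean of $\kappa$ is an integer $r$ and $M(\lambda_*)=(-1)^rI$.
\end{Lemma}

\begin{proof}
Since $e_2v=-\ri v$, we have $F(x,0)^{-1}v=\re^{\ri\theta/2}v$, where $\theta=\int_0^x\kappa$. Hence
\[
\gamma_x=\tfrac12\lambda_*\re^{\ri\theta/2}F(x,\lambda_*)e_1v,\qquad
\gamma_{xx}=-\tfrac14\lambda_*^2\gamma+\ri\kappa\gamma_x.
\]
As $e_1v$ is a unit vector Hermitian-orthogonal to $v$, the curve is Legendrian. The curvature is read off from the Frenet equation $\gamma_{ss}=-\gamma+\ri k\gamma_s$. Finally, $\gamma(x+2\pi)=(-1)^rM(\lambda_*)\gamma(x)$.
\end{proof}

By (F1) and the formulas for the tangents, $\eta$ and $\gamma$ depend analytically on $\kappa\in L^2$ as elements of $C^1[0,2\pi]$.

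\subsection{Genus and order}

\begin{Definition}
A \emph{polynomial Killing field} of degree $d\ge1$ is a polynomial $R(x,\lambda)=\lambda^de_1+\cdots$, with coefficients in $\mathfrak{su}(2)$, that satisfies $R_x=[R,U]$. If one exists, we say that the curve \eqref{eta} is \emph{finite-gap, of genus at most $d-1$}.
\end{Definition}

The number $d-1$ is the arithmetic genus of the spectral curve $y^2=\det R$, in agreement with \cite{CI05,CI07}. The coefficient of $\lambda^{d-1}$ in $R$ has off-diagonal part $\kappa_1e_2+\kappa_2e_3$. Thus $R_x=[R,U]$ is an autonomous polynomial ODE, and $\kappa$ is an analytic function of $x$ and of the initial value $R(0,\cdot)$.

\begin{Lemma}\label{order}
If a real potential has a polynomial Killing field of degree $2g+1$ with the symmetry \eqref{sym}, then the curve \eqref{gam} has order at most $g$.
\end{Lemma}

\begin{proof}
In components, $R_1'=-\kappa R_3$, $R_2'=\lambda R_3$ and $R_3'=\kappa R_1-\lambda R_2$. Therefore
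\[
-\lambda^2R_3=R_3''-(\kappa R_1)'=\mathfrak R R_3,
\]
where $\mathfrak R=\partial^2+\partial\kappa\partial^{-1}\kappa$ is the mKdV recursion operator, with suitable constants of integration. By symmetry $R_3$ is odd in $\lambda$, and its leading term is $\kappa'\lambda^{2g-1}$. By induction, its coefficient of $\lambda^{2g+1-2j}$ is $\pm\mathsf M_j$ plus a linear combination of $\mathsf M_1,\dots,\mathsf M_{j-1}$. For $j=g+1$ this coefficient is zero. Since each $\mathsf M_j$ is homogeneous under scaling, $k(s)$ satisfies an equation of the same form.
\end{proof}

\subsection{Braids from a rotating polygon}

Let $p\ge3$ be odd. The \emph{$p$-fold graph} of a function $f$ on $\R/2\pi\Z$ is the closed curve $u\mapsto(\vartheta,z)=(pu,f(u))$ in the cylinder $\R/2\pi\Z\times\R$. For $n$ prime to $p$, let $D(p,n)$ be the $p$-fold graph of $\cos(nu+1)$.

The $p$ strands of $D(p,n)$ over $0\le\vartheta\le2\pi$ are the $z$-coordinates of the vertices of a regular $p$-gon turning at the rate $n/p$. In particular, its only singularities are transverse double points. We divide $[0,2\pi]$ into $\lfloor n/p\rfloor$ \emph{blocks}, in each of which the polygon makes one full turn, followed by a remainder. Any two strands cross exactly twice in each block. Let $\Delta^2$ denote the positive full twist on $p$ strands.

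Part~(a) of the next lemma is essentially due to Lamm \cite{La} and Manturov \cite{Ma}.

\begin{Lemma}\label{braid}
Let $\beta$ be a closed $p$-braid with one component.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] For some $n\equiv2\pmod{2p}$, the crossings of $D(p,n)$ can be chosen to give $\beta$, in such a way that in one block the strands lie at constant, distinct heights above the cylinder.
\item[\rm(b)] There are integers $J\ge1$ and $m\ge2$, and a pair of strands in each block of $D(p,Jp+1)$, such that the following procedure gives $\beta$. Make all crossings positive. In each block, at any place where the chosen strands are adjacent, insert two more positive crossings between them. Then multiply by $\Delta^{-2m}$.
\end{itemize}
\end{Lemma}

\begin{proof}
In either case the remainder, with positive crossings, is a braid $\rho$ that does not depend on the number of blocks, and whose permutation is a $p$-cycle. All $p$-cycles are conjugate, so $\beta$ is the closure of $w\rho$ for some pure braid $w$. Recall \cite{Bi} that the pure braid group is generated by the standard full twists $\mathsf t_{ij}$ of pairs of strands. The element $\Delta^2$ is central, and is the product of all the $\mathsf t_{ij}$ in a suitable order.

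(a) Strands at constant, distinct heights give the trivial braid in a block. Put strands $i$ and $j$ at the two greatest heights, and change one of their two crossings. The result is $\mathsf t_{ij}$ or $\mathsf t_{ij}^{-1}$, according to the crossing chosen. Use one block for each letter of $w$, and one or two trivial blocks to make the total even.

(b) Each $\mathsf t_{ij}^{-1}$ is $\Delta^{-2}$ times a positive word in the generators. Hence $w=\Delta^{-2d}w_+$, where $w_+$ is a positive word of some length $J$, and we may assume $d,J\ge1$. With positive crossings, $D(p,Jp+1)$ is the braid $\Delta^{2J}\rho$ traced by the rotating polygon. Inserting two crossings between adjacent strands inserts a full twist about the chord joining the corresponding vertices. In the frame rotating with the polygon, these twists are the $\mathsf t_{ij}$. So one insertion per block produces $w_+\Delta^{2J}\rho$, and we take $m=J+d$.
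\end{proof}

We will also need Kronecker's theorem, in the following form. For $\mathbf v\in\R^d$, the set of limit points of $N\mathbf v$ in $(\R/2\pi\Z)^d$, as the integer $N\to+\infty$, is the subgroup annihilated by all $\mathbf w\in\Z^d$ with $\mathbf w\cdot\mathbf v\in2\pi\Z$. The same holds for real $N$, with the condition $\mathbf w\cdot\mathbf v=0$.

\section{Deformations of constant potentials}\label{sec3}

\subsection{Nonlinear Fourier coefficients}

The coordinates constructed here adapt the perturbed Fourier coefficients of Klein and Kilian \cite{KK1}. We need to control every double point of the spectrum, including the non-real ones, because their number will grow with the complexity of the knot.

Fix an integer $r\ge1$ and let $\omega^2=\lambda^2+r^2$. For the constant potential $\kappa=r$ we have $\xi=\omega^{-1}\sin(\pi\omega)(\lambda e_1+re_2)$. For any potential, set
\[
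A=\lambda\xi_1+r\xi_2,\qquad B=\lambda\xi_2-r\xi_1,\qquad C=\xi_3.
\]
At $\kappa=r$ we have $B=C=0$ and $A=\omega\sin\pi\omega$, whose zeros are the roots of the polynomials $\lambda^2+r^2-\nu^2$, $\nu=0,1,2,\dots$.

Surround these zeros by disjoint discs of a fixed small radius. Outside the discs, $|\omega\sin\pi\omega|\ge c(1+|\lambda|)\re^{\pi|\Im\lambda|}$ for some $c>0$. By (F1) and Rouch\'e's theorem, for $\kappa$ near $r$ the zeros of $A$ all lie in the discs. They are the roots of real monic quadratics $q_\nu(\lambda)$, $\nu\ge0$, which depend analytically on $\kappa$ and equal $\lambda^2+r^2-\nu^2$ at $\kappa=r$. For $\nu\ge1$, define $\Theta_\nu=(\theta_\nu^1,\dots,\theta_\nu^4)\in\R^4$ by
\begin{equation}\label{theta}
B\equiv(-1)^\nu\frac\pi2\bigl(\lambda\theta^1_\nu-\nu\theta^4_\nu\bigr),\qquad
C\equiv(-1)^\nu\frac\pi2\Bigl(\frac\lambda\nu\theta^2_\nu+\theta^3_\nu\Bigr)\pmod{q_\nu},
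\end{equation}
and put
\[
\Theta(\kappa)=\frac1{2\pi}\int_0^{2\pi}\kappa\,{\rm d}x+\sum_{\nu\ge1}\bigl((\theta^1_\nu+\ri\theta^3_\nu)\cos\nu x+(\theta^2_\nu+\ri\theta^4_\nu)\sin\nu x\bigr).
\]

\begin{Proposition}\label{chart}
The map $\Theta$ is an analytic diffeomorphism between neighborhoods of $r$ in $L^2$, and its derivative at $r$ is the identity. The same is true of its restriction to real potentials. Moreover, $\Theta_\nu=0$ if and only if $q_\nu$ divides $\xi$, and this condition is invariant under translation in $x$.
\end{Proposition}

\begin{proof}
The construction extends to a complex neighborhood of $(\kappa_1,\kappa_2)=(r,0)$, on which each $\Theta_\nu$ is analytic. For large $\nu$ the roots $\lambda_\nu^\pm$ of $q_\nu$ are within distance $1$ of $\pm\nu$, and \eqref{theta} gives
\[
|\Theta_\nu|\le{\rm const}\sum_\pm\bigl(|\xi_2(\lambda_\nu^\pm)|+|\xi_3(\lambda_\nu^\pm)|+\nu^{-1}\bigr).
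\]
By (F3), $\Theta$ is locally bounded in $L^2$, and hence analytic.

To find the derivative at $r$, we use $\delta M=\bigl(\int_0^{2\pi}F\,\delta U\,F^{-1}{\rm d}x\bigr)M$. Conjugation by $F$ is rotation through the angle $\omega x$ about $(\lambda e_1+re_2)/\omega$. Modulo $\lambda^2+r^2-\nu^2$ we have $\omega\equiv\nu$ and $M\equiv(-1)^\nu I$, so that
\begin{align*}
\delta B&\equiv\frac{(-1)^\nu}2\int_0^{2\pi}(\lambda\,\delta\kappa_1\cos\nu x-\nu\,\delta\kappa_2\sin\nu x)\,{\rm d}x,\\
\delta C&\equiv\frac{(-1)^\nu}2\int_0^{2\pi}\Bigl(\frac\lambda\nu\,\delta\kappa_1\sin\nu x+\delta\kappa_2\cos\nu x\Bigr){\rm d}x.
\end{align*}
This includes the case $\nu=r$, where the modulus is $\lambda^2$. Since $B$ and $C$ vanish identically at $\kappa=r$, the variation of $q_\nu$ does not contribute. Thus $\delta\Theta=\delta\kappa$, and the inverse function theorem applies.

For real $\kappa$, \eqref{sym} shows that $A$ and $q_\nu$ are even while $B$ and $C$ are odd. Hence $\theta^3_\nu=\theta^4_\nu=0$, and the same argument applies to the restriction.

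For $\nu\ge1$, $\omega^2$ does not vanish at the roots of $q_\nu$, so $q_\nu$ divides $\xi$ exactly when it divides $A$, $B$ and $C$. Equivalently, $\xi$ has two zeros, counted with multiplicity, in the discs belonging to $\nu$. Translating the potential by $x$ replaces $\xi$ by $F(x,\lambda)^{-1}\xi F(x,\lambda)$, which has the same zeros.
\end{proof}

\begin{Proposition}\label{finite}
Suppose $\Theta_\nu(\kappa)=0$ for all $\nu\ge1$ outside a set $S$ of $g$ positive integers. Then $\kappa$ has a polynomial Killing field of degree $2g+1$, depending analytically on $\kappa$, which has the symmetry \eqref{sym} when $\kappa$ is real. If in addition $\xi$ vanishes at a real root of $q_\nu$ for some $\nu\in S$, then $\kappa$ has a polynomial Killing field of degree $2g$.
\end{Proposition}

\begin{proof}
Let
\[
R(x,\lambda)=\frac{q_0\prod_{\nu\in S}q_\nu}{A}\,F^{-1}\xi F.
\]
This satisfies $R_x=[R,U]$, and it is entire in $\lambda$ because the remaining factors $q_\nu$ of $A$ divide $\xi$. Applying (F2) to $\kappa$ and to its translate by $x$, we see that $\lambda^{-2g-1}R\to e_1$ on the circles $|\lambda|=j+\frac12$ as $j\to\infty$. So $R$ is a polynomial with leading term $\lambda^{2g+1}e_1$. For real $\kappa$ the scalar factor is even, which gives the symmetry. Under the additional hypothesis $R$ vanishes at the given root, and we divide by the corresponding linear factor.
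\end{proof}

\subsection{Adding a fast phase}

As in \cite{CI07}, opening a double point is described to first order by squared eigenfunctions.

\begin{Lemma}\label{fast}
Let $\mu$ be real with $\xi(\mu)=0$. For $W_0\in\mathfrak{su}(2)$, set
\[
W(x)=F(x,\mu)^{-1}W_0F(x,\mu),\qquad V=\frac{W}{\lambda-\mu}.
\]
Then $\delta U=\frac12[e_1,W]$ defines a variation of the potential, under which
\begin{equation}\label{dF}
\delta F=FV-V|_{x=0}\,F,\qquad\delta\xi=\frac{[\xi,W_0]}{\lambda-\mu}.
\end{equation}
If $\Theta_\nu=0$ and $q_\nu(\mu)\ne0$, then $\delta\Theta_\nu=0$ and $\delta q_\nu=0$. If $\mu$ is the positive root of $q_N$ and $W_0=e_2\sin\psi+e_3\cos\psi$, then
\begin{equation}\label{W2}
\mu=N+O(1/N),\qquad W_2(x)=\sin(Nx+\psi)+O(1/N),
\end{equation}
uniformly on $C^1$-bounded sets of potentials.
\end{Lemma}

\begin{proof}
The function $W$ is periodic because $M(\mu)=\pm I$. From $W_x=[W,U(\mu)]$ we obtain $V_x+[U,V]=\frac12[e_1,W]$, which is off-diagonal and independent of $\lambda$. It follows that $FV-V|_{x=0}F$ solves the linearized frame equation with zero initial value. Evaluating at $x=2\pi$ gives $\delta\xi$.

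If $q_\nu$ divides $\xi$ and $q_\nu(\mu)\neq0$, then $q_\nu$ divides $\delta A$, $\delta B$ and $\delta C$. The first of these gives $\delta q_\nu=0$, and the others give $\delta\Theta_\nu=0$. Finally, (F4) and $M(\mu)=\pm I$ give $\mu=N+O(1/N)$, and (F4) then gives the formula for $W_2$.
\end{proof}

\section{Stationary Legendrian knots}\label{sec4}

\subsection{Fronts near a constant-curvature unknot}

For an integer $m\ge2$, we use the coordinates
\[
(\vartheta,y,z)\longmapsto(z_1,z_2)=\frac{\re^{\ri z}}{\sqrt{m+1}}\Bigl(\sqrt{m+y}\,\re^{-\ri\vartheta},\ \sqrt{1-y}\,\re^{\ri m\vartheta}\Bigr)\in S^3,
\]
where $\vartheta\in\R/2\pi\Z$ and $y$, $z$ are small. The contact form $\alpha=\Im(\bar z_1{\rm d}z_1+\bar z_2{\rm d}z_2)$ becomes ${\rm d}z-y\,{\rm d}\vartheta$. The core $y=z=0$ is the unknot $\gamma_{m,1}$ of \cite[Section~2.3]{CIM}, with constant curvature $(m-1)/\sqrt m$ and Bennequin invariant $-m$. Up to a rigid motion, its $p$-fold cover is given by \eqref{gam} with $\kappa=r$ and with $\lambda_*=2p\sqrt m$ the positive root of $q_{\nu_*}$, where
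\[
r=p(m-1),\qquad\nu_*=p(m+1).
\]

Let $\kappa$ be a real potential near $r$, with mean $r$ and with $\Theta_{\nu_*}=0$. We always take $\lambda_*$ to be the positive root of $q_{\nu_*}$. By continuity $M(\lambda_*)=(-1)^{\nu_*}I=(-1)^rI$, so the curve \eqref{gam} is closed.

A Legendrian loop $C^1$-close to the $p$-fold cover of the core has the form
\[
\vartheta=pu,\qquad z=f(u),\qquad y=f'(u)/p,\qquad u\in\R/2\pi\Z.
\]
We call $f$ its \emph{front}. If the $p$-fold graph of $f$ has only transverse double points, the loop is embedded. It is then a closed braid in the solid torus $z_1\ne0$, obtained from the graph by making all crossings positive and multiplying by $\Delta^{-2m}$. Indeed, crossings of a front without cusps are positive \cite{Et}, and the framing of the core by $\partial_z$ is its contact framing $-m$.

The element of arclength is ${\rm d}s^2=\bigl(w+y_\vartheta^2/(4w)\bigr){\rm d}\vartheta^2$, where $w=(m+y)(1-y)$. Expanding, we get
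\begin{equation}\label{ds}
\frac1{p\sqrt m}\frac{{\rm d}s}{{\rm d}u}=1-\frac{m-1}{2mp}f'+\frac{(f'')^2-\nu_*^2(f')^2}{8m^2p^4}+O\bigl(\|f\|_{C^2}^3\bigr).
\end{equation}

The next proposition says that a small front with few frequencies agrees, to high order, with the front of a stationary loop with few phases.

\begin{Proposition}\label{sparse}
Let $f_0$ be a real trigonometric polynomial, let $d\ge1$, and let $S$ be a finite set of positive integers not containing $\nu_*$. Suppose that every sum of at most $d$ frequencies of $f_0$, with signs and repetitions, has absolute value in $S\cup\{0,\nu_*\}$. Then for small $a$ there are loops $\gamma^a$, analytic in $(a,x)$, with fronts
\[
f^a=af_0+O(a^{d+1})\qquad\text{in every $C^j$ norm}.
\]
Their potentials $\kappa^a$ have mean $r$ and satisfy $\Theta_\nu=0$ for $\nu\notin S$, and $x=0$ corresponds to $u=0$.
\end{Proposition}

\begin{proof}
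Take the loops \eqref{gam} whose potentials satisfy the stated conditions, and apply unitary matrices so that they are close to the $p$-fold core and have $u=0$ at $x=0$. By Propositions~\ref{chart} and~\ref{finite}, these loops form an analytic family of dimension $2|S|+3$. Let $E$ be the space of real trigonometric polynomials with frequencies in $S\cup\{0,\nu_*\}$, which has the same dimension.

Consider a first-order variation of the $p$-fold core within this family. The length does not vary, by \eqref{ds}. The variation formulas of \cite[Section~3.1]{CIM} give $2\,\delta k=(\delta f)_{sss}+(k^2+4)(\delta f)_s$, so $\delta\kappa$ is a nonzero constant multiple of $\delta f'''+\nu_*^2\delta f'$. Since $\delta\kappa$ has frequencies in $S$, we have $\delta f\in E$. If $\delta f=0$, the variation is a shift of $x$, and this vanishes by our normalization. Hence the fronts of the family form a graph
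\[
\{h+\Psi(h)\mid h\in E\text{ small}\},
\]
where $\Psi$ is analytic and takes values in $E^\perp$.

A small translation in $u$ amounts to a unitary transformation followed by a shift of $x$, so it preserves the family. Therefore the Taylor coefficients of $\Psi$ commute with translations. In particular, the $j$th one, extended complex-multilinearly, sends $(\re^{\ri\nu_1u},\dots,\re^{\ri\nu_ju})$ to a multiple of $\re^{\ri(\nu_1+\dots+\nu_j)u}$. For $j\le d$, the coefficient of $a^j$ in $\Psi(af_0)$ thus lies in $E\cap E^\perp$, and so it vanishes.
\end{proof}

\subsection{A front with many tangencies}

From now on in this section, $p$ is an odd prime, $n\equiv1\pmod p$, and $P$ is a large power of $p$. Let
\begin{equation}\label{f0}
f_0(u)=(1-\cos Pu)\cos(nu+1),\qquad u_j=2\pi j/P,\qquad j\in\Z/P.
\end{equation}
The first factor has period $2\pi/p$, so it has the same value on all strands. The $p$-fold graph of $f_0$ is therefore $D(p,n)$, pinched so that all $p$ strands are tangent wherever $\vartheta=pu_j$. We call the $p$ indices $j+iP/p$, $i\in\Z/p$, that belong to one such point a \emph{column}. The numbers $\cos(nu_j+1)$ in a column are distinct, since $\pi$ is irrational.

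The frequencies of $f_0$ are $\pm n+lP$ with $|l|\le1$. We apply Proposition~\ref{sparse} with $d=13$ and
\[
S=\bigl\{|jn+lP|:\ |j|,|l|\le13\bigr\}\setminus\{0,\nu_*\},\qquad|S|\le\tfrac12(27^2-1)=364.
\]
Let $x^a(u)$ be the constant-speed parameter along the resulting loop $\gamma^a$.

\begin{Lemma}\label{phase}
Let $\sigma_j=\sin(2nu_j+2)$. If $P$ is sufficiently large, given $p$, $n$ and $m$, then
\[
x^a(u_j)=u_j+a^2\Lambda(\sigma_j-\sigma_0)+O(a^3)
\]
for a constant $\Lambda\ne0$. Moreover, there is a $T>0$ such that the numbers $\sin(T\Lambda\sigma_j)$ lie in any prescribed strict order within each column.
\end{Lemma}

\begin{proof}
We integrate \eqref{ds} from $0$ to $u_j$. The term linear in $f$ contributes $O(a^{14})$, because $f_0(u_j)=f_0(0)=0$. Write $f_0=\Re G$, where
\[
G=\re^{\ri}\sum_{|l|\le1}b_l\re^{\ri n_lu},\qquad n_l=n+lP,\qquad b_0=1,\qquad b_{\pm1}=-\tfrac12.
\]
Then
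\[
2\bigl((f_0'')^2-\nu_*^2(f_0')^2\bigr)=\bigl(|G''|^2-\nu_*^2|G'|^2\bigr)+\Re\bigl((G'')^2-\nu_*^2(G')^2\bigr).
\]
The first term on the right has period $2\pi/P$. Its integral is proportional to $u_j$, and disappears when we rescale the total length to $2\pi$. The integral of the second term is $\sigma_j-\sigma_0$ times
\[
\sum_{l,l'}b_lb_{l'}\frac{n_l^2n_{l'}^2+\nu_*^2n_ln_{l'}}{n_l+n_{l'}}=\frac{P^4}{4n}+O(P^3),
\]
where the main contribution comes from $l=-l'=\pm1$. This proves the first assertion.

Next, suppose $\sum w_j\sigma_j=0$ with integers $w_j$. The number $\zeta=\re^{4\pi\ri n/P}$ is a primitive $P$th root of unity, and the algebraic number $Y=\sum w_j\zeta^j$ satisfies $\re^{4\ri}Y=\overline Y$. Since $\re^{4\ri}$ is transcendental, $Y=0$. The minimal polynomial of $\zeta$ is $\sum_{i=0}^{p-1}X^{iP/p}$, so $w_j$ is constant on each column.

By Kronecker's theorem, any vector whose entries sum to zero in each column is a limit, modulo $2\pi$, of vectors $(T\Lambda\sigma_j)_j$ with $T>0$. It suffices to approximate a small such vector whose entries are in the prescribed order.
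\end{proof}

\subsection{Proof of Theorem~\ref{thmL}}

Let $p$ be an odd prime and $\beta$ a closed $p$-braid with one component. We first realize $\beta$ by a loop of order at most $365$.

\medskip\noindent\textbf{Choice of constants.}
Take $J$, $m$ and $n=Jp+1$ from Lemma~\ref{braid}(b). Choose $P$ so large that Lemma~\ref{phase} applies, and that each block contains a column where its chosen strands are adjacent. Mark one such column in each block.

In every unmarked column, prescribe the order of the numbers $\cos(nu_j+1)$. In a marked column, prescribe this order with the chosen pair transposed. Fix $T$ as in Lemma~\ref{phase}. Let $N$ be a large multiple of $P$, and set
\[
a=\sqrt{T/N},\qquad\varepsilon=a^7,\qquad\psi=T\Lambda\sigma_0.
\]
In the estimates below $N\to\infty$, and the implied constants are independent of $N$.

\medskip\noindent\textbf{The fast phase.}
For large $N$ we have $\Theta_N(\kappa^a)=0$. Let $\pm\mu$ be the roots of $q_N$, and take $W$ as in \eqref{W2}. By \eqref{sym}, Lemma~\ref{fast} also applies to $e_2We_2^{-1}$ at $-\mu$. The difference of the two variations corresponds to
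\[
V=\frac W{\lambda-\mu}-\frac{e_2We_2^{-1}}{\lambda+\mu},\qquad\delta\kappa=-4W_3.
\]
This variation is real and uniformly bounded, and it has mean zero because $W_2'=\mu W_3$. Define $\kappa_\varepsilon$ by
\[
\Theta(\kappa_\varepsilon)=\Theta(\kappa^a)+\varepsilon\,\delta\Theta.
\]
It has mean $r$, and by Lemma~\ref{fast} it satisfies $\Theta_\nu=0$ for $\nu\notin S\cup\{N\}$. In particular $\Theta_{\nu_*}=0$, so it defines a closed loop $\gamma_\varepsilon$. By Proposition~\ref{finite} and Lemma~\ref{order}, this loop has order at most $365$.

We have $\delta\lambda_*=0$ by Lemma~\ref{fast}. When we substitute \eqref{dF} into \eqref{gam}, the terms involving $V|_{x=0}$ give an infinitesimal rigid motion, since $V$ is a multiple of $e_2$ at $\lambda=0$.  We remove these terms by applying to $\gamma_\varepsilon$ a unitary matrix. Then $\gamma_\varepsilon=\gamma^a+\varepsilon\,\delta\gamma+O(\varepsilon^2)$ in $C^1$, where $\delta\gamma$ is bounded in $C^1$ and, up to the unitary matrix used to position $\gamma^a$,
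\[
\delta\gamma=F(x,\lambda_*)\bigl(V(x,\lambda_*)-V(x,0)\bigr)F(x,0)^{-1}v.
\]
The constants are uniform in $N$, because $\Theta^{-1}$ and $\kappa\mapsto\gamma$ are analytic on fixed neighborhoods in $L^2$. Since $V_2=2\mu W_2/(\lambda^2-\mu^2)$, we obtain from \eqref{W2}
\begin{equation}\label{reeb}
\alpha(\delta\gamma)=V_2(x,0)-V_2(x,\lambda_*)=\frac{2\lambda_*^2W_2}{\mu(\mu^2-\lambda_*^2)}=\frac{2\lambda_*^2}{N^3}\bigl(\sin(Nx+\psi)+o(1)\bigr).
\end{equation}

\medskip\noindent\textbf{The new front.}
Write the front of $\gamma_\varepsilon$ as $f=af_0+h$. The fronts $f^a$ are bounded in $C^3$, and $\gamma_\varepsilon-\gamma^a=O(\varepsilon)$ in $C^1$. Hence $f-f^a=O(\varepsilon)$ in $C^2$. At the point of $\gamma_\varepsilon$ with parameter $x$, Taylor's formula gives
\[
f-f^a=\varepsilon(\delta z-y\,\delta\vartheta)(x)+O(\varepsilon^2)=\varepsilon\,\alpha(\delta\gamma)(x)+O(\varepsilon^2).
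\]
Now $\varepsilon N^{-3}=a^{13}/T^3$, while both $\varepsilon^2$ and $f^a-af_0$ are $O(a^{14})$. Therefore
\begin{equation}\label{hbound}
h=O(a^{13}),\qquad h''=O(a^7),\qquad h'=O(a^{10}),
\end{equation}
the last by interpolation.

On $\gamma_\varepsilon$, the point $u=u_j$ has parameter $x=x^a(u_j)+O(\varepsilon)$. Since $Nu_j\in2\pi\Z$, $Na^2=T$ and $N\varepsilon\to0$, Lemma~\ref{phase} and \eqref{reeb} give
\begin{equation}\label{hval}
h(u_j)=\frac{8p^2m}{T^3}\,a^{13}\bigl(\sin(T\Lambda\sigma_j)+o(1)\bigr).
\end{equation}

\medskip\noindent\textbf{The braid.}
Fix small neighborhoods of the columns. Outside them, $f/a\to f_0$ in $C^1$, so the $p$-fold graph of $f$ has the same crossings as $D(p,n)$.

Inside one of them, let $\chi$ be the difference of the strands through $u_j$ and $u_{j'}$, and let $c=\cos(nu_j+1)-\cos(nu_{j'}+1)$. By \eqref{f0} and \eqref{hbound}, $c\chi''\ge{\rm const}\cdot a>0$ throughout the neighborhood, and $\chi$ has the sign of $c$ at its ends. The extreme value of $\chi$ is
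\[
h(u_j)-h(u_{j'})+O\bigl(\|h'\|_\infty^2/a\bigr)=h(u_j)-h(u_{j'})+O(a^{19}).
\]
By \eqref{hval} and the choice of $T$, this has the sign of $c$, except for the chosen pair in a marked column. So that pair crosses twice, transversally, and no other pair meets. Thus $\gamma_\varepsilon$ is embedded for large $N$, and by Lemma~\ref{braid}(b) it is the closed braid $\beta$.

\medskip\noindent\textbf{Transverse types.}
Orient $\gamma_\varepsilon$ so that $\arg z_1$ increases. Its positive transverse push-off is $C^1$-close to it, and so is again a closed braid. Since
\[
\alpha=(1-|z_2|^2)\,{\rm d}\arg z_1+|z_2|^2\,{\rm d}\arg z_2
\]
is affine in $|z_2|^2$, shrinking $z_2$ towards zero is a transverse isotopy of the push-off to a closed braid near the circle $z_2=0$. Every closed $p$-braid with one component arises in this way, for a suitable $\beta$. By Bennequin's theorem \cite{Be,Et}, every transverse knot is transversely isotopic to a closed braid near this circle. Positive stabilization preserves the transverse type, and lets us make the number of strands an odd prime. This completes the proof.\qed

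\section{Vortex filaments of genus five}\label{sec5}

In Euclidean space, planar curves have exact double points at no cost, and so far fewer phases are needed. Throughout this section $p\ge3$ is odd, $n\equiv2\pmod{2p}$ is greater than $2$, and we use the coordinates of Section~\ref{sec3} with $r=p$.

\subsection{Planar curves with independent loop lengths}

For small $a$ and $b$, let
\[
f_0(u)=\cos nu+b\cos(u+\varphi),\qquad\kappa=\Theta^{-1}\Bigl(p-\frac ap\bigl(f_0''+p^2f_0\bigr)\Bigr).
\]
This potential is real with mean $p$, and $\Theta_\nu=0$ for $\nu\notin\{1,n\}$. For any real potential with mean $\bar\kappa$ we have
\begin{equation}\label{A0}
A(0)=p\sin\pi\bar\kappa.
\end{equation}
Since $q_p$ is even, it follows that $q_p=\lambda^2$. As $\Theta_p=0$, formula \eqref{eta} with $\lambda_0=0$ gives a closed planar curve $\eta$ of length $2\pi$, close to the $p$-fold circle.

In polar coordinates, write $\eta=p^{-1}(1+f(u))\re^{\ri pu}$, where $f$ is analytic in $(a,u)$. To first order in $f$, the curvature is $p-(f''+p^2f)/p$ and the speed is $1+f$. After translating $\eta$, we therefore have
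\[
f=af_0+O(a^2),\qquad{\rm d}x/{\rm d}u=1+af_0+O(a^2).
\]
For small $b$ and small $a>0$, the curve $\eta$ is thus a diagram isotopic to $D(p,n)$.

Each double point $c$ has parameters $u=\tau\mp\pi l/p$ for a unique $l\in\{1,\dots,(p-1)/2\}$, which we call its \emph{class}. Let $x_c$ and $x_c'$ be the corresponding values of arclength, and let $\ell_c=x_c'-x_c$ be the length of the loop at $c$. Define
\[
H_l(\tau)=\int_{\tau-\pi l/p}^{\tau+\pi l/p}f_0\,{\rm d}u=\frac2n\sin\frac{2\pi l}p\cos n\tau+2b\sin\frac{\pi l}p\cos(\tau+\varphi).
\]
As $a\to0$, the double points of class $l$ tend to the critical points $\tau_c$ of $H_l$, which are the roots of
\begin{equation}\label{crit}
\sin n\tau+b_l\sin(\tau+\varphi)=0,\qquad b_l=\frac b{2\cos(\pi l/p)}.
\end{equation}
The lengths $\ell_c$ are analytic in $a$, and
\begin{equation}\label{loop}
\ell_c=2\pi l/p+aH_l(\tau_c)+O(a^2).
\end{equation}

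\begin{Proposition}\label{indep}
There exist $\varphi$ and arbitrarily small $a,b>0$ such that, in every relation $\sum w_c\ell_c\in2\pi\Z$ with integer coefficients, $w_c$ depends only on the class of $c$.
\end{Proposition}

\begin{proof}
We claim that if $\sum w_cH_l(\tau_c)$ vanishes identically in $(b,\varphi)$, then $w_c$ depends only on the class. Granting this, we can choose $(b,\varphi)$ outside countably many proper analytic subsets, so that the sum is nonzero for every other integer vector $(w_c)$. By \eqref{loop}, each corresponding sum $\sum w_c\ell_c$ is a nonconstant analytic function of $a$. It then suffices to choose $a$ outside a countable set.

To prove the claim, we continue the relation analytically in $b$ until two critical points collide. Put $\zeta=\re^{\ri\tau}$. Equation \eqref{crit} becomes
\[
\zeta^{2n}+b_l\bigl(\re^{\ri\varphi}\zeta^{n+1}-\re^{-\ri\varphi}\zeta^{n-1}\bigr)-1=0.
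\]
For $0\le b_l<1$, there is exactly one root $\tau$ between any two consecutive extrema of $\sin n\tau$. These $2n$ roots are all the roots, so they are simple. Also, the sum of all $2n$ critical values of $H_l$ is a polynomial in $b$, since it is a symmetric Laurent polynomial in the roots $\zeta$.

Suppose the claim is false, and let $l$ be the largest class on which $w_c$ is not constant. Let $b_*=2\cos(\pi l/p)$ be the value of $b$ at which $b_l=1$. The larger classes contribute polynomials in $b$ to the relation. The smaller classes $l'$ contribute functions analytic on $[0,b_*]$, because $b_{l'}<b_l$. Hence the relation persists for $0\le b<b_*$.

Take two consecutive roots $\tau_c$, $\tau_{c'}$ of class $l$ with $w_c\ne w_{c'}$. Let $\tau_*$ be the extremum of $\sin n\tau$ between them, and choose $\varphi$ so that $\sin(\tau_*+\varphi)=-\sin n\tau_*$. A multiple root of \eqref{crit} must satisfy $1+(n^2-1)\cos^2n\tau=b_l^2$. At $b_l=1$ this forces $\cos n\tau=0=\cos(\tau+\varphi)$, so that $\tau=\tau_*$ or $\tau_*+\pi$. The second point is not a root, because $n$ is even. The first is a root of multiplicity exactly two, and as $b\to b_*$ we have
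\[
\tau_c,\ \tau_{c'}=\tau_*\mp\sqrt{2(1-b_l)/(n^2-1)}+O(1-b_l).
\]
All the other roots remain simple.

The derivative of a critical value with respect to $b$ is $2\sin(\pi l/p)\cos(\tau+\varphi)$, and $\cos(\tau+\varphi)$ has a simple zero at $\tau_*$. Differentiating the relation therefore gives
\[
0=C_0+C_1(w_c-w_{c'})\sqrt{b_*-b}+O(b_*-b),\qquad C_1\ne0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thmE}}

Any knot is the closure of a $p$-braid for some odd $p\ge3$. Choose $n$ and the crossings of $D(p,n)$ as in Lemma~\ref{braid}(a). Let $\eta$ be a planar curve given by Proposition~\ref{indep}, with potential $\kappa$. Put $\epsilon_c=1$ if the branch through $x_c'$ is to lie above the branch through $x_c$, and $\epsilon_c=-1$ otherwise.

\medskip\noindent\textbf{Choice of the frequency.}
Both signs occur in every class. Indeed, in the block where strand $i\in\Z/p$ has constant height $h_i$, the signs of class $l$ are those of the differences $h_{i+l}-h_i$. These differences are nonzero and sum to zero. Hence there are real numbers $d_c$, of sign $\epsilon_c$, whose sum over each class is zero.

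Let $\mathcal T$ be the group of limit points of $(Nx_c,Nx_c')_c$ modulo $2\pi$, as the integer $N\to+\infty$. Taking differences maps $\mathcal T$ onto the group of limit points of $(N\ell_c)_c$. By Proposition~\ref{indep} and Kronecker's theorem, the Lie algebra of the latter group contains $(d_c)$. So $\mathcal T$ has points $(y_c,y_c')_c$ arbitrarily near zero with $\epsilon_c(y_c'-y_c)>0$ for all $c$. It follows that there is a $\delta>0$ such that
\begin{equation}\label{signs}
\epsilon_c\bigl(\sin Nx_c'-\sin Nx_c\bigr)>\delta\qquad\text{for all $c$},
\end{equation}
for arbitrarily large $N$. Let $\mu'<0<\mu$ be the roots of $q_N$, and take $W$ as in \eqref{W2} with $\psi=0$. We fix $N$ so large that
\begin{equation}\label{signsW}
\epsilon_c\bigl(W_2(x_c')-W_2(x_c)\bigr)>0\qquad\text{for all $c$}.
\end{equation}

\medskip\noindent\textbf{A family of closed curves of genus five.}
Consider the complex potentials near $\kappa$ that satisfy the following conditions:
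\begin{itemize}\itemsep=0pt
\item[(i)] $\Theta_\nu=0$ for $\nu\notin\{1,n,N\}$;
\item[(ii)] $\xi$ vanishes at the negative root $\mu'$ of $q_N$;
\item[(iii)] $q_p$ has a double root $\lambda_0$.
\end{itemize}
By Proposition~\ref{finite}, (i) and (ii) give a polynomial Killing field of degree six. By (i) and (iii), $\xi$ has a double zero at the real point $\lambda_0$. Thus \eqref{eta} is a closed finite-gap curve of genus at most five.

These potentials form an analytic manifold near $\kappa$. Condition (i) defines a linear subspace in the coordinates $\Theta$. By \eqref{theta}, condition (ii) reads
\[
\mu'\theta_N^1=N\theta_N^4,\qquad\mu'\theta_N^2=-N\theta_N^3.
\]
Since $\Theta_N(\kappa)=0$, the differentials of these two equations at $\kappa$ are independent and involve only $\delta\Theta_N$. By \eqref{A0}, the discriminant of $q_p$ has nonzero derivative with respect to the real mean of the potential. So the three equations have independent differentials.

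The variation in Lemma~\ref{fast} is tangent to this manifold. It satisfies $\delta\Theta_\nu=0$ for $\nu\notin\{1,n,N\}$, and $\delta q_p=0$. Also $\delta\xi(\mu')=0$ by \eqref{dF}, and hence $\delta\mu'=0$. Choose an analytic path in the manifold with this tangent, and let $\eta_\varepsilon$ be the corresponding closed curves.

\medskip\noindent\textbf{The knot type.}
Since $\delta\lambda_0=0$, equations \eqref{eta} and \eqref{dF} give, up to an infinitesimal rigid motion,
\[
\delta\eta=2FV_\lambda F^{-1}\big|_{\lambda=0}=-2\mu^{-2}F(x,0)\,W(x)\,F(x,0)^{-1}.
\]
The frame $F(x,0)$ commutes with $e_2$, the unit normal to the plane of $\eta$. So the component of $\delta\eta$ normal to the plane is $-2\mu^{-2}W_2$.

For small $\varepsilon$, the projection of $\eta_\varepsilon$ to this plane is a diagram isotopic to $\eta$. A rigid motion displaces both branches at a double point equally. Hence the difference in height at the crossing $c$ is
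\[
-2\varepsilon\mu^{-2}\bigl(W_2(x_c')-W_2(x_c)\bigr)+O(\varepsilon^2).
\]
By \eqref{signsW}, this has the sign $\epsilon_c$ for every $c$ when $\varepsilon$ is small and negative. Thus $\eta_\varepsilon$ is embedded and has the prescribed knot type.\qed

\begin{Remark}
The curves just constructed can be taken arbitrarily close to a multiply covered circle. This is consistent with the cabling theorem of \cite{CI07}, where the amplitude of each phase is small enough that the curve stays in a tubular neighborhood of the previous one. Here the intermediate planar curves have self-intersections, and the last phase is chosen to resolve them.
\end{Remark}

\section{Discussion}\label{sec6}

We have shown that the least genus of a finite-gap filament of a given knot type, and the least order of a stationary Legendrian representative, are bounded functions of the knot. In each geometry, the complexity of the knot is carried by the frequencies of a fixed number of phases. Several questions remain.

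First, we have not determined the optimal bounds. In $\R^3$, Theorem~\ref{thmE} and \cite{IS} show that the least genus containing all knots lies between two and five. The number $365$ comes from the crude quadratic error estimate leading to \eqref{hbound}, and is presumably far from sharp. It would be interesting to know which knots occur in genus two.

Second, Theorem~\ref{thmL} prescribes the transverse type of the push-off, but not the Legendrian isotopy class of the loop. Our loops have Maslov index $\pm p(m-1)$, which is large. We do not know whether a single order suffices for all Legendrian isotopy classes, in particular for those that maximize the Bennequin invariant.

Finally, our Legendrian loops are stationary for a combination of flows whose coefficients depend on the knot. The stationary curves of \cite{CIM} involve only one flow $\VZ_n$ together with $\VZ_0$. Is there a single $n$ for which these already realize every knot type?

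\end{document}
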